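\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qdet}{\operatorname{qdet}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\qM}{\mathfrak{M}}
\newcommand{\opT}{\mathbf{T}}
\newcommand{\opM}{\mathbf{M}}
\newcommand{\opS}{\mathbf{S}}
\newcommand{\opD}{\mathbf{D}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ri}{{\mathsf i}}
\newcommand{\rd}{{\mathsf d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\title{Quantum determinants and a positive Fock representation in integrable quantum gravity}
\author{Claude}
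\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cylindrical gravitational waves with two polarizations form an integrable system, the case $N=2$ of a family of $SL(N,\mathbb R)/SO(N)$ models. Korotkin and Samtleben quantized the Poisson algebra of their transition matrices and obtained a twisted Yangian double. Representing this algebra on a space with positive definite scalar product has remained an open problem. For $N=2$, and assuming that a suitable representation exists, Runov showed that the regularized quantum determinant of the monodromy matrix is the product of the quantum determinants of the transition matrices.

In this paper we construct such a representation for every $N\ge2$. We prove that the Fock scalar product is positive when the spectral parameters of the creation operators lie in the half-plane $\Im u<-\hbar/2$. Matrix elements continue analytically to the real axis, where the quantum metric is symmetric, Hermitian and non-negative. The energy is non-negative and the vacuum is unique. We then define the quantum determinant of the monodromy matrix for all $N$ and prove the factorization formula. This determinant equals one in the constructed representation and is invariant under the quantum Geroch group.
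\end{abstract}

\section{Introduction}

The Einstein-Rosen model describes vacuum spacetimes with cylindrical symmetry. With one polarization it reduces to a free field and has a Fock quantization \cite{Ku,AP}. With two polarizations it is nonlinear but integrable \cite{BZ,Ma}, and the Geroch group \cite{G,BM} acts transitively on its solutions. Its Poisson structure is close to that of null initial data in full general relativity \cite{FR}.

Korotkin and Samtleben \cite{KS1,KS2} described the phase space by two \emph{transition matrices} $T_\pm(u)$. Their product $M=T_+T_-^t$, the \emph{monodromy matrix}, is the metric on the symmetry axis. They quantized the Poisson algebra of $T_\pm$ for all the cosets $SL(N,\mathbb R)/SO(N)$. For $N=2$ they proposed a Fock-type representation, in which $\opT_-$ acts trivially on a vacuum. The scalar product of that representation has been regarded as not positive definite, see \cite[Section 1]{Ru}. The bootstrap of Niedermaier and Samtleben \cite{NS} does not settle positivity either. The 2023 review \cite{KS3} lists the construction of unitary representations as an essentially open problem.

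Peraza, Paternain and Reisenberger \cite{PPR} defined an action of a quantum Geroch group on the quantum monodromy matrix $\opM(u)$. They conjectured that it preserves the unit determinant condition. Runov \cite{Ru} expressed this condition through $\opM$ alone. He defined $\qdet\opM$ for $N=2$ as a residue and derived the formula
\be\label{fact}
\qdet\opM(u)=\qdet\opT_+(u)\,\qdet\opT_-(u).
\ee
His derivation takes place in a ``physically acceptable'' representation, whose existence is assumed. His argument for Geroch invariance rests on a second hypothesis, about the decomposition of the transformed representation.

We construct the representation, extend (\ref{fact}) to all $N$, and prove the invariance without the second hypothesis. The relations referred to in the following statements are recalled in section \ref{sec_alg}. Throughout, $N\ge2$ and $\hbar>0$.

\begin{theorem}\label{thm_rep}
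There exist a Hilbert space $\mathcal H$, a dense subspace $\cW$, a cyclic unit vector $\Omega\in\cW$, and operators
\[
\opT_+^{ab}(u)\quad(\Im u<-\hbar/2),\qquad \opT_-^{ab}(u)\quad(\Im u>\hbar/2)
\]
mapping $\cW$ to itself, with the following properties.
\begin{enumerate}
\item[(i)] The exchange and conjugation relations (\ref{RTT})--(\ref{conj}) hold on $\cW$. Moreover $\opT_-^{ab}(u)\Omega=\delta^{ab}\Omega$ and $\qdet\opT_\pm=1$.
\item[(ii)] For each $r\ge2$ there is a dense subspace $\cW_r\subset\cW$ on which the matrix elements of all normal-ordered products continue holomorphically to $\Im u<(r-\frac12)\hbar$ in the arguments of $\opT_+$ and to $\Im u>-(r-\frac12)\hbar$ in those of $\opT_-$. The matrix elements of $\opT_\pm^{ab}(u)-\delta^{ab}$ have asymptotic expansions in negative powers of $u$ there. For $N=2$ they are rational.
\item[(iii)] As a sesquilinear form on $\cW_r$, the matrix $\opM(u)$ is symmetric. For real $u$ it is non-negative and its entries are Hermitian. If $f$ is real and its Fourier transform is smooth and compactly supported, then $\int_{\mathbb R}f(u)\opM^{ab}(u)\rd u$ is a symmetric operator on $\cW_r$.
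\item[(iv)] There is a self-adjoint $H\ge0$ with kernel $\mathbb C\Omega$ such that $\opT_\pm(u-t)=e^{\ri tH/\hbar}\opT_\pm(u)e^{-\ri tH/\hbar}$ for real $t$.
\end{enumerate}
\end{theorem}

A product is \emph{normal-ordered} if every $\opT_-$ stands to the right of every $\opT_+$. For $N=2$, properties (i)--(iii) give the regularity, asymptotic and central conditions required of a physically acceptable representation in \cite{Ru}, read as conditions on matrix elements.

The vacuum condition is the one proposed in \cite{KS1}. What is new is the domain on which it gives a positive scalar product, and the proof of positivity for any number of excitations. On the real axis $\opT_+(u)$ is a form and not an operator. Treating it as an operator there does produce negative norms, as we show at the end of section \ref{sec_rep}.

To define the determinant, let $K=\sum E_{ab}\otimes E_{ab}$, let $\chi$ be the scalar factor of the exchange relations, and let $\Alt_n$ be the projector onto antisymmetric tensors of rank $n$. Put
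\be\label{Lam}
\Lambda(u)=\frac{u-\ri\hbar-\ri\hbar K}{u\,\chi(u)},
\ee
\be\label{fused}
\qM_1=\overset{1}{\opM}(u_1),\qquad
\qM_n=\qM_{n-1}\,\Lambda_{1n}(u_1-u_n)\cdots\Lambda_{n-1,n}(u_{n-1}-u_n)\,\overset{n}{\opM}(u_n).
\ee

\begin{definition}\label{def_qdet}
The quantum determinant of the monodromy matrix is given by
\be\label{qdetM}
\qdet\opM(u)\,\Alt_N=\frac1{N!}\,\qM_N\Big|_{u_j=u+(j-1)\ri\hbar},
\ee
where the matrix elements of $\qM_N$ are continued analytically before evaluation.
\end{definition}

\begin{theorem}\label{thm_fact}
Let the points $u+(j-1)\ri\hbar$, $1\le j\le N$, lie in the strip $|\Im u|<(r-\frac12)\hbar$. Then the right hand side of (\ref{qdetM}) is well defined on $\cW_r$ and proportional to $\Alt_N$, and formula (\ref{fact}) holds. In particular $\qdet\opM(u)=1$.
\end{theorem}

For $N=2$ the definition agrees with the residue of \cite{Ru}, up to a factor $\hbar$. The proof of (\ref{fact}) also applies to any other representation with regular normal-ordered products.

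\begin{theorem}\label{thm_ger}
Under the quantum Geroch transformation
\be\label{ger}
\tilde\opM(u)=\opS(u+\tfrac{\ri}{2}\hbar)\,\opM(u)\,\opS^t(u-\tfrac{\ri}{2}\hbar),
\ee
with $\opS$ as in section \ref{sec_ger}, the quantum determinant remains well defined, and
\be\label{gerdet}
\qdet\tilde\opM(u)=\qdet\opS(u+\tfrac{\ri}{2}\hbar)\,\qdet\opS(u-\tfrac{\ri}{2}\hbar)\,\qdet\opM(u).
\ee
For the quantum Geroch group $\qdet\opS=1$, and hence $\qdet\tilde\opM=1$.
\end{theorem}

Positivity is proved in two steps. First we drop a scalar factor from the exchange relations and show that the resulting scalar products are those of explicit wave functions of free bosons on a half-line. Then we restore the factor by removing the scalar boson carried by the determinant. This step needs a completeness lemma for coherent states.

Several ideas come from elsewhere. The wave functions are modelled on Sklyanin's monodromy matrix of the quantum nonlinear Schr\"odinger equation \cite{Sk1}, for the symmetric matrix field of Fordy and Kulish \cite{FK}. This choice is suggested by Krein systems, which solve the classical factorization problem \cite{De}. Poisson brackets of their discrete scalar analogue were studied in \cite{CS}. Computing scalar products by moving $R$-matrices through a half-infinite system is the method used for Cauchy identities in \cite{Ts,Bo}. Definition \ref{def_qdet} and the proof of (\ref{fact}) adapt the Sklyanin determinant of twisted Yangians \cite{Sk2,MNO}.

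Section \ref{sec_class} fixes the classical conventions. Theorems \ref{thm_rep}, \ref{thm_fact} and \ref{thm_ger} are proved in sections \ref{sec_rep}, \ref{sec_qdet} and \ref{sec_ger}. The wave functions and the completeness lemma are treated in the appendices.

\section{Integrable structure of the classical model}\label{sec_class}

\subsection{Equations of motion and Poisson structure}

We follow \cite{KS2}. The field is a positive symmetric $N\times N$ matrix $g(\rho,\tau)$ with unit determinant, subject to
\be
\partial_\rho(\rho g^{-1}\partial_\rho g)-\partial_\tau(\rho g^{-1}\partial_\tau g)=0 .
\ee
For $N=2$ the matrix $\rho g$ is the metric on the symmetry orbits. A solution regular on the axis is determined by $M(u)=g(0,-u)$. This matrix has the Riemann-Hilbert factorization
\be\label{RH}
M(u)=T_+(u)T_-^t(u)=T_-(u)T_+^t(u),\qquad \overline{T_+(u)}=T_-(\bar u),
\ee
where $T_\pm$ are holomorphic in opposite half-planes and have unit determinant.

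Let $V=\mathbb C^N$, let $P=\sum E_{ab}\otimes E_{ba}$ be the permutation of $V\otimes V$, and let $K$ be its partial transpose. Then
\be
P^2=1,\qquad PK=KP=K,\qquad K^2=NK .
\ee
The Poisson brackets are
\begin{align}
(u-v)\{\overset1T_\pm(u),\overset2T_\pm(v)\}&=[P,\overset1T_\pm(u)\overset2T_\pm(v)],\label{PB1}\\
(u-v)\{\overset1T_\pm(u),\overset2T_\mp(v)\}&=P\,\overset1T_\pm(u)\overset2T_\mp(v)+\overset1T_\pm(u)\overset2T_\mp(v)\left(K-\tfrac2N\right).\label{PB2}
\end{align}
Equations (\ref{RH}), (\ref{PB1}) and (\ref{PB2}) are invariant under the exchange of the labels $\pm$. The choice of labels therefore only decides which factor of $M$ stands on the left after quantization. We call $T_+$ the factor holomorphic in the \emph{lower} half-plane. This agrees with conditions 3--5 of \cite[Section 3]{Ru} and is opposite to \cite{KS2}. The substitution $u\to-u$ exchanges the half-planes and reverses the sign of $\hbar$ in the quantum relations.

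\subsection{Geroch group}

The classical Geroch group consists of $SL(N,\mathbb R)$-valued functions $S(u)$ on the real line. It acts by $M\mapsto SMS^t$ and so preserves the condition $\det M=1$. This is a Lie-Poisson action rather than a canonical one \cite{KS2,PPR}, which is why the entries of $S$ become noncommuting operators in the quantum theory.

\section{Operator products and the Fock representation}\label{sec_rep}

\subsection{The algebra of observables}\label{sec_alg}

Let $R(u)=u-\ri\hbar P$. The twisted Yangian double \cite{KS2,Ru} has the relations
\begin{align}
R(u-v)\overset1\opT_\pm(u)\overset2\opT_\pm(v)&=\overset2\opT_\pm(v)\overset1\opT_\pm(u)R(u-v),\label{RTT}\\
R(u-v-\ri\hbar)\overset1\opT_-(u)\overset2\opT_+(v)&=\overset2\opT_+(v)\overset1\opT_-(u)\,(u-v+\ri\hbar K)\,\chi(u-v),\label{mixed}\\
\opT_+^{ab}(u)^\dagger&=\opT_-^{ab}(\bar u).\label{conj}
\end{align}
The quantum monodromy matrix is $\opM(u)=\opT_+(u)\opT_-^t(u)$. We use the standard fact \cite[Section 2]{MNO} that any matrix $\opT$ obeying (\ref{RTT}) satisfies
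\be\label{qdetT}
\overset1\opT(u_1)\cdots\overset N\opT(u_N)\Alt_N=\Alt_N\overset N\opT(u_N)\cdots\overset1\opT(u_1)=\qdet\opT(u)\Alt_N
\ee
for $u_j=u+(j-1)\ri\hbar$. This identity defines $\qdet\opT$.

The scalar factor is
\be\label{cdef}
\chi\big(\ri\hbar(x+1)\big)=\frac{x-1}{x}\,c(x),\qquad
c(x)=\prod_{p=1}^\infty\frac{(x+pN-1)(x+pN+2)}{(x+pN)(x+pN+1)} .
\ee
The function $c$ is a ratio of Gamma functions. In the half-plane $\Re x>0$ it is bounded and has an asymptotic expansion $1-\frac{2}{Nx}+\dots$ in powers of $1/x$. Telescoping gives
\be\label{cdiff}
c(x)c(x+1)\cdots c(x+N-1)=\frac{x+N-1}{x+N+1}.
\ee
As we shall see, this is the condition for the quantum determinants to be central.

For $N=2$ one finds $c(x)=(x+1)/(x+2)$ and $\chi(u)=u(u-2\ri\hbar)/(u^2+\hbar^2)$, as in \cite{Ru}. For $N>2$ the solution of (\ref{cdiff}) depends on the half-plane in which it is normalized. We take the one that tends to $1$ in the half-plane where (\ref{mixed}) is imposed.

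Frullani's integral, applied to each factor of (\ref{cdef}), gives for $\Re x>0$
\be\label{cint}
c(x)=\exp\Big(-\int_0^\infty e^{-xk}\mu(k)\,\rd k\Big),\qquad
\mu(k)=\frac{e^{-(N-1)k}(1-e^{-k})(1-e^{-2k})}{k\,(1-e^{-Nk})}.
\ee
The function $\mu$ is positive and bounded.

In the rest of this section we use the rescaled variables
\be
\opT(z)=\opT_+\big(-\ri\hbar(z+\tfrac12)\big),\qquad \opT^*(w)=\opT_-\big(\ri\hbar(w+\tfrac12)\big),
\ee
and we write the numbers of auxiliary spaces as subscripts. The half-planes of Theorem \ref{thm_rep} become $\Re z>0$ and $\Re w>0$. Relation (\ref{conj}) becomes $\opT^{ab}(z)^\dagger=\opT^{*ab}(\bar z)$. Put
\be
A(x)=1+\frac Px,\qquad B(x)=1+\frac K{x+1}.
\ee
It suffices to establish
\begin{align}
(z_1-z_2+P)\opT_1(z_1)\opT_2(z_2)&=\opT_2(z_2)\opT_1(z_1)(z_1-z_2+P),\label{RTTz}\\
\opT_1^*(w)\opT_2(z)&=c(x)A(x)\,\opT_2(z)\opT^*_1(w)\,B(x),\qquad x=w+z.\label{mixedz}
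\end{align}
Indeed, (\ref{RTTz}) and its adjoint are the two relations (\ref{RTT}). Multiplying (\ref{mixedz}) on the left by $x-P$ gives (\ref{mixed}).

We shall also need the fusion identity
\be\label{fusion}
\Alt_m A_{01}(x)A_{02}(x+1)\cdots A_{0m}(x+m-1)=\Alt_m\Big(1+\frac{P_{01}+\dots+P_{0m}}{x+m-1}\Big),
\ee
where $\Alt_m$ acts in the spaces $1,\dots,m$. It follows by induction on $m$ from $\Alt_mP_{0j}P_{0m}=-\Alt_mP_{0j}$ for $j<m$.

\subsection{The scalar product}

For each list $\bz=(z_1,\dots,z_n)$ with $n\ge0$ and $\Re z_j>0$, introduce a matrix of symbols $F(\bz)$ acting in $V^{\otimes n}$. Let $\mathcal V$ be the vector space having all their entries as a basis. Denote the symbol with $n=0$ by $\Omega$. For $\Re z>0$ and $\Re w>0$ define operators on $\mathcal V$ by
\begin{align}
\opT_0(z)F(\bz)&=F(z,\bz),\label{create}\\
\opT_0^*(w)F(\bz)&=\prod_{j=1}^nc(w+z_j)\;A_{01}\cdots A_{0n}\,F(\bz)\,B_{0n}\cdots B_{01},\label{annih}
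\end{align}
where $A_{0j}$ and $B_{0j}$ have the argument $w+z_j$. Relation (\ref{mixedz}) and the vacuum condition hold by construction.

Let $\varepsilon$ be the linear functional sending each $F(\bz)$ to the identity matrix. Define a form, antilinear in its first argument, by
\be
\big\langle \opT^{a_1b_1}(w_1)\cdots\opT^{a_mb_m}(w_m)\Omega,\;\eta\big\rangle=\varepsilon\big(\opT^{*a_mb_m}(\bar w_m)\cdots\opT^{*a_1b_1}(\bar w_1)\eta\big).
\ee
Then $\langle\opT^{ab}(z)\xi,\eta\rangle=\langle\xi,\opT^{*ab}(\bar z)\eta\rangle$.

Label the auxiliary spaces of $F(\bw)$ by $1',\dots,m'$ and put $x_{ij}=\bar w_i+z_j$. By (\ref{annih}), the scalar products of the entries of $F(\bw)$ with those of $F(\bz)$ form the matrix
\be\label{gram}
G(\bw,\bz)=\prod_{i,j}c(x_{ij})\;G_0(\bw,\bz),\qquad G_0(\bw,\bz)=\mathcal A\,\mathcal B .
\ee
Here
\be\label{grid}
\mathcal A=(A_{1'1}\cdots A_{1'n})\cdots(A_{m'1}\cdots A_{m'n}),
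\ee
$\mathcal B$ is the product of the $B_{i'j}$ in the reverse order, and the factors with indices $i'j$ have the argument $x_{ij}$.

\begin{proposition}\label{prop_gram}
There are a Hilbert space $\mathcal F$ and matrices $\Phi(\bz)$ with entries in $\mathcal F$ whose scalar products are $G_0(\bw,\bz)$. For $n=1$ the matrix $\Phi(z)$ is symmetric. For $n\ge2$,
\be\label{PhiRTT}
(z_1-z_2+P_{12})\,\Phi_{123\dots n}(z_1,z_2,z_3,\dots)=\Phi_{213\dots n}(z_2,z_1,z_3,\dots)\,(z_1-z_2+P_{12}).
\ee
\end{proposition}

The proof is given in appendix \ref{appA}.

The proposition and (\ref{gram}) show that the form on $\mathcal V$ is Hermitian. Let $\cW$ be the quotient of $\mathcal V$ by the subspace of vectors orthogonal to all of $\mathcal V$. The operators (\ref{create}) and (\ref{annih}) are mutually adjoint, so they descend to $\cW$.

The scalar factor in (\ref{gram}) is symmetric in the $z_j$. Hence the linear relations of Proposition \ref{prop_gram} hold also for the matrices $F(\bz)$ in $\cW$. Thus (\ref{RTTz}) holds on $\cW$, and the matrix $\opT(z)\Omega$ is symmetric.

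\begin{proposition}\label{prop_det}
On $\cW$ one has $\qdet\opT_\pm=1$.
\end{proposition}

\begin{proof}
Up to a change of variable, $\qdet\opT_+$ is the operator
\be\label{Ddef}
\opD(z)=\sum_{\pi\in S_N}\operatorname{sgn}\pi\;\opT^{\pi(1)1}(z)\cdots\opT^{\pi(N)N}(z+N-1).
\ee
By (\ref{qdetT}) it satisfies $\Alt_N\opT_1(z)\cdots\opT_N(z+N-1)=\opD(z)\Alt_N$.

Since $\Alt_N(P_{01}+\dots+P_{0N})=\Alt_N$, identity (\ref{fusion}) and its transpose in the space $0$ give
\begin{align*}
\Alt_NA_{01}(x)\cdots A_{0N}(x+N-1)&=\frac{x+N}{x+N-1}\Alt_N,\\
\Alt_NB_{0N}(x+N-1)\cdots B_{01}(x)&=\frac{x+N+1}{x+N}\Alt_N.
\end{align*}
Apply (\ref{mixedz}) $N$ times and use these two identities and (\ref{cdiff}). The result is $\opT^*(w)\opD(z)=\opD(z)\opT^*(w)$.

Therefore $\opD(z)^\dagger$ commutes with all entries of $\opT$. It also fixes $\Omega$, by the vacuum condition. So it is the identity on $\cW$. The form on $\cW$ is nondegenerate, and hence $\opD(z)=1$ as well. Finally, $\opD^\dagger$ is $\qdet\opT_-$ up to a change of variable.
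\end{proof}

By (\ref{cint}), the scalar factor in (\ref{gram}) is the \emph{reciprocal} of a positive kernel. Positivity of $G$ is therefore not an immediate consequence of positivity of $G_0$.

Let $\mathfrak h=L^2(\mathbb R_+,\mu\,\rd k)$. For $\varphi\in\mathfrak h$ let $e(\varphi)$ be the coherent vector in the bosonic Fock space over $\mathfrak h$, so that $\langle e(\varphi'),e(\varphi)\rangle=\exp\langle\varphi',\varphi\rangle$. Put
\be
\varphi_\bz(k)=\sum_je^{-z_jk},\qquad h(k)=\sum_{j=0}^{N-1}e^{-jk},\qquad h_\by=h\,\varphi_\by .
\ee

\begin{lemma}\label{lem_dense}
Fix $d\in\mathfrak h$. Let $\by$ run over the finite lists of points of the right half-plane, with repetitions allowed. Then the vectors $e(d+h_\by)$ span a dense subspace of the Fock space over $\mathfrak h$.
\end{lemma}

The proof is given in appendix \ref{appB}.

\begin{proposition}\label{prop_pos}
The form on $\cW$ is positive definite.
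\end{proposition}

\begin{proof}
Let $\langle\,,\rangle_0$ be the form on $\mathcal V$ with matrix $G_0$. It is non-negative by Proposition \ref{prop_gram}. By (\ref{cint}) and (\ref{gram}),
\be\label{split}
G_0(\bw,\bz)=G(\bw,\bz)\,\langle e(\varphi_\bw),e(\varphi_\bz)\rangle .
\ee
Write a vector of $\mathcal V$ as a finite sum $\sum v_i$, where $v_i$ is a multiple of an entry of $F(\bz_i)$. For a list $\by=(y_1,\dots,y_p)$ put $\opD(\by)=\opD(y_1)\cdots\opD(y_p)$.

By (\ref{Ddef}), the vector $\opD(\by)v_i$ is a combination of entries of a single matrix $F(\bz)$, with $\varphi_\bz=\varphi_{\bz_i}+h_\by$. By Proposition \ref{prop_det} its image in $\cW$ equals that of $v_i$. So (\ref{split}) gives
\[
\langle\opD(\by')v_i,\opD(\by)v_j\rangle_0=\langle v_i,v_j\rangle\,\big\langle e(\varphi_{\bz_i}+h_{\by'}),\,e(\varphi_{\bz_j}+h_\by)\big\rangle .
\]
Taking linear combinations, we obtain
\[
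\sum_{i,j}\langle v_i,v_j\rangle\,\langle\xi_i,\xi_j\rangle\ge0
\]
whenever each $\xi_i$ lies in the span of the vectors $e(\varphi_{\bz_i}+h_\by)$. By Lemma \ref{lem_dense} we may let every $\xi_i$ tend to the unit vector $e(0)$. Hence $\sum_{i,j}\langle v_i,v_j\rangle\ge0$. A non-negative nondegenerate form is positive definite.
\end{proof}

Let $\mathcal H$ be the completion of $\cW$. Part (i) of Theorem \ref{thm_rep} is now proved.

\subsection{Analytic properties and the quantum metric}\label{sec_an}

\begin{proof}[Proof of Theorem \ref{thm_rep}(ii)]
For $r\ge0$ let $\cW_r$ be the span of the entries of those $F(\bz)$ for which all $\Re z_j>r$. The entries of $F(\bz)$ have locally bounded norms, and their scalar products with vectors of $\cW$ are holomorphic in $\bz$. So they are holomorphic $\mathcal H$-valued functions. A vector orthogonal to $\cW_r$ is therefore orthogonal to $\cW$, and $\cW_r$ is dense.

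By (\ref{annih}), $\opT^*(w)$ preserves the finite-dimensional span of the entries of each $F(\bz)$. Its coefficients are meromorphic in $w\in\mathbb C$, and holomorphic when all $\Re(w+z_j)>0$. Thus $\opT^*(w)$ continues holomorphically to $\Re w>-r$ as an operator on $\cW_r$.

In a matrix element of a normal-ordered product, move each $\opT^{ab}(z)$ to the left vector, where it acts as $\opT^{*ab}(\bar z)$. This gives the continuation to $\Re z>-r$ and $\Re w>-r$, which are the half-planes in (ii). The asymptotic expansion, and rationality for $N=2$, are read off from (\ref{annih}).
\end{proof}

Relation (\ref{mixedz}) reduces any other product to normal-ordered ones. So its matrix elements continue meromorphically, and the exchange relations remain valid for the continuations. For $N=2$ the coefficients in (\ref{mixedz}) have poles only at $x=0$ and $x=-2$, that is, at $u-v=\pm\ri\hbar$. In that case every product with real spectral parameters has finite matrix elements on $\cW_r$ for $r\ge2$.

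\begin{proof}[Proof of Theorem \ref{thm_rep}(iii)]
Let $\delta_{12}\in V\otimes V$ be the tensor with components $\delta^{ab}$. The entries of $\opM(u)$ are the components of
\be
\mathbf m(z)=\opT_1(z)\opT_2^*(-1-z)\,\delta_{12},\qquad u=-\ri\hbar(z+\tfrac12).
\ee
For $0<\Re z<r-1$ they are operators from $\cW_r$ to $\cW$.

Let $\Re y>r$ and $x=y-z-1$. Using (\ref{mixedz}), the identity $K_{20}\delta_{12}=P_{10}\delta_{12}$, and then (\ref{RTTz}), we find on $\cW_r$
\begin{align*}
\mathbf m(z)\opT_0(y)&=c(x)A_{20}(x)\,\opT_1(z)\opT_0(y)A_{10}(x+1)\,\opT^*_2(-1-z)\delta_{12}\\
&=c(x)A_{20}(x)A_{10}(x+1)\,\opT_0(y)\,\mathbf m(z).
\end{align*}
We have $P_{20}P_{10}=P_{10}P_{12}$. So on tensors symmetric in the spaces $1,2$ the product $A_{20}(x)A_{10}(x+1)$ acts as $1+(P_{10}+P_{20})/x$, which preserves this symmetry.

The tensor $\mathbf m(z)\Omega$ is symmetric, because $\opT(z)\Omega$ is. By induction on the length of $\bz$, the tensor $\mathbf m(z)\eta$ is symmetric for all $\eta\in\cW_r$. Analytic continuation gives $\opM^{ab}=\opM^{ba}$ in the whole strip.

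For real $u$ and $\xi,\eta\in\cW_r$ we have
\[
\langle\xi,\opM^{ab}(u)\eta\rangle=\sum_c\langle\opT_-^{ac}(u)\xi,\opT_-^{bc}(u)\eta\rangle .
\]
So the adjoint of the form $\opM^{ab}(u)$ is $\opM^{ba}(u)=\opM^{ab}(u)$. For $\xi_1,\dots,\xi_N\in\cW_r$ the same formula gives
\be
\sum_{a,b}\langle\xi_a,\opM^{ab}(u)\xi_b\rangle=\sum_c\Big\|\sum_b\opT_-^{bc}(u)\xi_b\Big\|^2\ge0 .
\ee

Finally, the function $f$ is entire and decreases rapidly in horizontal strips. On the line $\Im u=-\hbar$, where $\Re z=\frac12$, the vector $\opM^{ab}(u)\eta$ has bounded norm by (\ref{annih}) and (\ref{gram}). The integral of $f(u)\opM^{ab}(u)\eta$ over this line is therefore a vector of $\mathcal H$. In its scalar product with $\xi\in\cW_r$ the contour can be shifted to the real axis, since the matrix element is holomorphic and bounded in between. The resulting operator is symmetric because the form is Hermitian there.
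\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rep}(iv)]
The matrix (\ref{gram}) is unchanged when $\ri s$, with $s$ real, is added to all $w_i$ and $z_j$. So $F(\bz)\mapsto F(\bz+\ri s)$ defines a strongly continuous unitary group $e^{-\ri sH}$. It shifts $u$ by $\hbar s$.

The function $G(\bw,\bz+\zeta)$ is bounded and holomorphic for $\Re\zeta\ge0$. Hence the spectral measures of $H$ are supported in $[0,\infty)$, and $G(\bw,\bz+\zeta)$ is a matrix element of $e^{-\zeta H}$. As $\zeta\to+\infty$ it tends to the identity matrix, which is the corresponding matrix element of the projector onto $\Omega$. So the kernel of $H$ is $\mathbb C\Omega$.
\end{proof}

The first excited level shows why the domain matters. Let $N=2$ and $\xi(z)=\sigma_{ab}\opT^{ab}(z)\Omega$, where $\sigma$ is real, symmetric and traceless, with $\operatorname{Tr}\sigma^2=1$. Since $A(x)B(x)=1+(P+K)/x$,
\be
\langle\xi(w),\xi(z)\rangle=\frac1{\bar w+z}+\frac1{\bar w+z+2}.
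\ee
The norm diverges as $\Re z\to0$, so the half-plane in Theorem \ref{thm_rep} cannot be enlarged. On the real $u$-axis, where $\Re z=\Re w=-\frac12$, the same expression vanishes on the diagonal without vanishing identically. It is therefore an indefinite kernel there. In the opposite half-plane $\Re z<-1$ it is negative on the diagonal.

\section{Quantum determinant of the monodromy matrix}\label{sec_qdet}

Let $z_j=\ri u_j/\hbar-\frac12$. For large $r$, the product (\ref{fused}) is a product of operators, defined on $\cW_r$, in the region
\[
\Re z_1>0,\qquad \Re z_{j+1}>\Re z_j+1,\qquad \Re z_n<r-1 .
\]
In general its matrix elements are the meromorphic functions described in section \ref{sec_an}.

\begin{proposition}\label{prop_normal}
Define $\mathcal C_1=1$ and $\mathcal C_n=\mathcal C_{n-1}A_{1n}(z_n-z_1)\cdots A_{n-1,n}(z_n-z_{n-1})$. Then
\be\label{normal}
\qM_n=\overset1\opT_+(u_1)\cdots\overset n\opT_+(u_n)\;\mathcal C_n\;\overset1\opT{}^t_-(u_1)\cdots\overset n\opT{}^t_-(u_n).
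\ee
\end{proposition}

\begin{proof}
Transposing (\ref{mixed}) in the first space gives
\be\label{transp}
\overset i\opT{}^t_-(u_i)\,\Lambda_{in}(u_i-u_n)\,\overset n\opT_+(u_n)=\overset n\opT_+(u_n)\,A_{in}(z_n-z_i)\,\overset i\opT{}^t_-(u_i).
\ee
Assume (\ref{normal}) for $n-1$ and insert it in (\ref{fused}). The numerical matrix $\Lambda_{in}$ commutes with matrices acting in other spaces, so it can be placed directly after $\overset i\opT{}^t_-(u_i)$. Now move $\overset n\opT_+(u_n)$ to the left by (\ref{transp}), for $i=n-1,\dots,1$, and then past $\mathcal C_{n-1}$. Collecting the matrices $A_{in}$ gives (\ref{normal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fact}]
The right hand side of (\ref{normal}) is normal-ordered, and $\mathcal C_n$ is singular only at coinciding arguments. By Theorem \ref{thm_rep}(ii), the matrix elements of $\qM_N$ are therefore holomorphic near the point $u_j=u+(j-1)\ri\hbar$.

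At this point $z_n-z_i=i-n$. Induction on $n$, using (\ref{fusion}) with $m=n-1$ and $x=1-n$, gives
\[
\mathcal C_n=(n-1)!\,\Alt_{n-1}\,(1-P_{1n}-\dots-P_{n-1,n})=n!\,\Alt_n .
\]
Apply (\ref{qdetT}) to the factors $\opT_+$ in (\ref{normal}). Apply its transpose in all auxiliary spaces to the factors $\opT_-^t$. This yields
\[
\qM_N=N!\,\qdet\opT_+(u)\,\qdet\opT_-(u)\,\Alt_N .
\]
Both determinants equal one, by Proposition \ref{prop_det} and analytic continuation.
\end{proof}

Let us compare this with \cite{Ru} for $N=2$. Put $u_1=u$ and $u_2=u+\ri\hbar+\ri s$, and apply $\qM_2$ to the antisymmetric tensor $\epsilon_{ab}$. The term with $K$ in (\ref{Lam}) contributes a multiple of $\epsilon_{ab}\opM^{ab}(u_2)$, which vanishes. The scalar part of $\Lambda(u_1-u_2)$ is $4s/(3\hbar)+O(s^2)$. Therefore
\be
\operatorname{Res}_{s=0}\;\epsilon_{jc}\epsilon_{ab}\,\opM^{ia}(u)\opM^{cb}(u+\ri\hbar+\ri s)=\frac{3\hbar}2\,\delta_{ij}\qdet\opM(u).
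\ee
In units $\hbar=1$ this is the definition of \cite{Ru}. For $N>2$ the scalar factors have both zeros and poles at the evaluation point. They are cancelled by the normalization (\ref{Lam}), which takes the place of the residue.

\section{Quantum Geroch group}\label{sec_ger}

Following \cite{PPR}, where $N=2$, let $\opS(u)$ be an $N\times N$ matrix of operators on a space $\mathcal G$ with
\be\label{RSS}
R(u-v)\overset1\opS(u)\overset2\opS(v)=\overset2\opS(v)\overset1\opS(u)R(u-v).
\ee
The quantum Geroch group is obtained by imposing in addition $\qdet\opS=1$ and a reality condition. The latter plays no role here.

The determinant of (\ref{ger}) involves $\opS$ at the points $u+(j-\frac12)\ri\hbar$, $0\le j\le N$. We consider any representation $\mathcal G$ in which the matrix elements of products of $\opS$ are holomorphic near these points. The entries of $\opS$ and of $\opM$ act in different factors of $\mathcal G\otimes\mathcal H$. So a matrix element of a product of entries of $\tilde\opM$, taken between vectors of $\mathcal G\otimes\cW_r$, is a finite sum of products of matrix elements that are already defined.

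\begin{proof}[Proof of Theorem \ref{thm_ger}]
Write $\opS_j^\pm=\overset j\opS(u_j\pm\frac{\ri}2\hbar)$. The matrix $\Lambda(u)$ is proportional to the partial transpose of $R(u-\ri\hbar)$. Transposing (\ref{RSS}) in the first space therefore gives
\be
(\opS_i^-)^t\,\Lambda_{in}(u_i-u_n)\,\opS_n^+=\opS_n^+\,\Lambda_{in}(u_i-u_n)\,(\opS_i^-)^t .
\ee
Let $\tilde\qM_n$ be the product (\ref{fused}) built from $\tilde\opM$. Move $\opS_n^+$ to the left as in the proof of Proposition \ref{prop_normal}. Since the entries of $\opS$ commute with those of $\opM$, induction on $n$ gives
\be
\tilde\qM_n=\opS_1^+\cdots\opS_n^+\;\qM_n\;(\opS_1^-)^t\cdots(\opS_n^-)^t .
\ee
For $n=N$ the right hand side is holomorphic near $u_j=u+(j-1)\ri\hbar$. At that point $\qM_N=N!\,\qdet\opM(u)\Alt_N$. Applying (\ref{qdetT}) and its transpose to the two products of $\opS$ gives (\ref{gerdet}).
\end{proof}

This proves the determinant part of the conjecture of \cite{PPR}, in the form of a condition on $\opM$ given to it in \cite{Ru}. The proof does not factorize $\tilde\opM$ into transition matrices. So it needs neither the compensating matrix $\mathbf U$ of \cite{Ru} nor a decomposition of the transformed representation.

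\section{Conclusion}

For every $N\ge2$ the twisted Yangian double of the $SL(N,\mathbb R)/SO(N)$ model has a representation with positive definite scalar product, non-negative energy and a symmetric quantum metric. In it the factorization formula (\ref{fact}) holds unconditionally and $\qdet\opM=1$. The quantum Geroch group preserves this condition.

Several questions remain. The smeared metric is a symmetric operator, but we have not proved that it is essentially self-adjoint. The test functions are analytic, so they do not localize the metric sharply in time. The Hamiltonian is known through its action on states and not as a function of the transition matrices. We also have not decided whether $\tilde\opM$ admits a factorization with the analytic properties of Theorem \ref{thm_rep}, nor treated the asymptotic flatness part of the conjecture of \cite{PPR}.

\appendix

\section{Proof of Proposition \ref{prop_gram}}\label{appA}

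\subsection*{An intertwining relation}

Let $W=V\oplus V$, with basis $e_a,f_a$. Let $\Pi$ be the projector onto the span of the $f_a$. Let $\iota:W\to V$ send both $e_a$ and $f_a$ to the $a$-th basis vector of $V$. Tensor powers of $\iota$ are also denoted by $\iota$.

Let $\sigma^\alpha$ run over the real symmetric matrices $\sqrt2E_{aa}$ and $E_{ab}+E_{ba}$, $a<b$. Then $\sum_\alpha\sigma^\alpha\otimes\sigma^\alpha=P+K$. Define operators on $W$ by
\[
X^\alpha e_b=\sum_a\sigma^\alpha_{ab}f_a,\qquad Y^\alpha f_b=\sum_a\sigma^\alpha_{ab}e_a,\qquad X^\alpha f_b=Y^\alpha e_b=0 .
\]
Consider a tensor product of copies of $W$, with a parameter $\lambda_i$ for each factor and a linear order $\prec$ on the factors. Put
\be\label{Qdef}
Q=-\sum_i\lambda_i\Pi_i+\sum_{i\prec j}\sum_\alpha Y_i^\alpha X_j^\alpha .
\ee
The second sum moves a letter $f$ to a later factor. So $Q$ preserves the number of letters $f$ and is triangular in the product basis. Its diagonal entry on a basis vector is minus the sum of the $\lambda_i$ over the factors carrying $f$.

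Let $\mathsf P$ be the permutation of $W\otimes W$ and let $\omega=\sum_a(f_a\otimes e_a-e_a\otimes f_a)$. We use the rational $\mathfrak{sp}(2N)$ $R$-matrix
\be
\varrho(x)=1+\frac{\mathsf P}x-\frac{\omega\,\omega^t}{x+N+1}.
\ee
It preserves the number of letters $f$. On the sectors $e\otimes e$ and $f\otimes f$ it equals $A(x)$. On the sum of the sectors $f\otimes e$ and $e\otimes f$, each identified with $V\otimes V$, it equals
\be\label{blocks}
\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf b&\mathsf a\end{pmatrix},\qquad
\mathsf a=1-\frac K{x+N+1}=B(x)^{-1},\qquad \mathsf b=\frac Px+\frac K{x+N+1}.
\ee

\begin{lemma}\label{lem_R}
The matrix $\varrho(x)$ commutes with $X_1^\alpha+X_2^\alpha$ and $Y_1^\alpha+Y_2^\alpha$, and $\iota\varrho(x)=A(x)\iota$. Suppose that $i$ immediately precedes $j$, and let $Q'$ be the operator (\ref{Qdef}) for the order in which $i$ and $j$ are interchanged. Then
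\be\label{intertw}
Q\,\varrho_{ij}(\lambda_j-\lambda_i)=\varrho_{ij}(\lambda_j-\lambda_i)\,Q'.
\ee
\end{lemma}

\begin{proof}
Since $\sigma^\alpha$ is symmetric, both $X_1^\alpha+X_2^\alpha$ and its transpose $Y_1^\alpha+Y_2^\alpha$ annihilate $\omega$. Also $\iota\omega=0$. This gives the first two claims.

The terms of $Q$ that couple $i$ or $j$ to other factors involve only $X_i^\alpha+X_j^\alpha$ and $Y_i^\alpha+Y_j^\alpha$. So it suffices to check (\ref{intertw}) for two factors. On $e\otimes e$ and on $f\otimes f$, the operators $Q$ and $Q'$ are the same scalar. On the two mixed sectors, with $x=\lambda_j-\lambda_i$,
\[
Q+\lambda_i=\begin{pmatrix}0&0\\P+K&-x\end{pmatrix},\qquad Q'+\lambda_i=\begin{pmatrix}0&P+K\\0&-x\end{pmatrix}.
\]
All the blocks here and in (\ref{blocks}) commute with each other. So (\ref{intertw}) reduces to $(P+K)\mathsf a=x\mathsf b$. Both sides of this equation equal $P+xK/(x+N+1)$.
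\end{proof}

\subsection*{The wave functions}

Let $\mathcal F$ be the direct sum over $p\ge0$ of the spaces of square integrable functions $\psi^{\alpha_1\dots\alpha_p}(k_1,\dots,k_p)$ on $0<k_1<\dots<k_p$. This is the Fock space of $N(N+1)/2$ bosons on the half-line.

Let $Q(\bz)$ be the operator (\ref{Qdef}) on $W^{\otimes n}$ with $\lambda_j=z_j$ and the natural order. Let $\mathsf X^\alpha=\sum_jX_j^\alpha$. Identify $V^{\otimes n}$ with the span of the basis vectors containing only letters $e$. Define the components of $\Phi(\bz)$ by
\be\label{wave}
\Phi(\bz)^{\alpha_1\dots\alpha_p}(k_1,\dots,k_p)=\iota\,e^{k_1Q(\bz)}\mathsf X^{\alpha_1}e^{(k_2-k_1)Q(\bz)}\mathsf X^{\alpha_2}\cdots e^{(k_p-k_{p-1})Q(\bz)}\mathsf X^{\alpha_p}\Big|_{V^{\otimes n}} .
\ee
The component with $p=0$ is the identity matrix, and those with $p>n$ vanish. Every exponential in (\ref{wave}) acts on vectors with at least one letter $f$. There the eigenvalues of $Q(\bz)$ have negative real part. So the entries of $\Phi(\bz)$ belong to $\mathcal F$.

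For $n=1$ the nonzero components are $1$ and $e^{-zk}\sigma^\alpha$, so $\Phi(z)$ is symmetric.

To obtain (\ref{PhiRTT}), multiply the expression (\ref{wave}) for $\Phi_{213\dots n}$ on the right by $\varrho_{21}(z_1-z_2)$, which acts there as $A_{12}(z_1-z_2)$. Lemma \ref{lem_R} carries this matrix to the left end. On the way it restores the natural order, and it emerges as $A_{12}(z_1-z_2)$. This proves (\ref{PhiRTT}) away from the poles of $\varrho$, and hence everywhere by continuity.

\subsection*{The scalar products}

On $W^{\otimes m}\otimes W^{\otimes n}$ put
\[
\mathcal Q=Q(\bar\bw)\otimes1+1\otimes Q(\bz),\qquad \mathcal X=\sum_\alpha\mathsf X^\alpha\otimes\mathsf X^\alpha .
\]
Let $\mathcal U\cong V^{\otimes(m+n)}$ be the span of the basis vectors containing only letters $e$. Let $\mathcal N$ be the span of the other basis vectors, and let $\pi$ be the projector onto $\mathcal U$ along $\mathcal N$.

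The operator $\mathcal Q$ annihilates $\mathcal U$. It preserves $\mathcal N$, where its eigenvalues have negative real part. The operator $\mathcal X$ raises the number of letters $f$. Hence $\mathcal Q+\mathcal X$ is invertible on $\mathcal N$.

The matrices $\iota$, $X^\alpha$ and $Y^\alpha$ are real. Integrating over $k_1$ and the differences $k_l-k_{l-1}$, we find that the scalar products of the entries of $\Phi(\bw)$ and $\Phi(\bz)$ form the matrix
\be
\iota\,\mathcal P,\qquad \mathcal P=\sum_{p\ge0}(-\mathcal Q^{-1}\mathcal X)^p\Big|_{\mathcal U}.
\ee
The sum is finite, and it satisfies $\pi\mathcal P=1$ and $(\mathcal Q+\mathcal X)\mathcal P=0$. Since $\mathcal Q+\mathcal X$ has no kernel in $\mathcal N$,
\be\label{kernel}
\xi=\mathcal P\pi\xi\qquad\text{for every }\xi\in\ker(\mathcal Q+\mathcal X).
\ee

We now construct this kernel in a second way. Let $J$ exchange $e_a$ and $f_a$ in each primed factor. In those factors conjugation by $J$ exchanges $X^\alpha$ with $Y^\alpha$ and $\Pi$ with $1-\Pi$. Also $\iota J=\iota$. Therefore
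\[
J(\mathcal Q+\mathcal X)J=Q_{\rm I}-\sum_i\bar w_i ,
\]
where $Q_{\rm I}$ is the operator (\ref{Qdef}) with $\lambda_{i'}=-\bar w_i$, $\lambda_j=z_j$ and the order $m',\dots,1',1,\dots,n$.

Let $Q_{\rm II}$ be the operator with the same parameters and the order $1,\dots,n,m',\dots,1'$. Lemma \ref{lem_R} gives
\[
Q_{\rm I}\mathcal R=\mathcal RQ_{\rm II},\qquad \iota\mathcal R=\mathcal A\iota,\qquad
\mathcal R=(\varrho_{1'1}\cdots\varrho_{1'n})\cdots(\varrho_{m'1}\cdots\varrho_{m'n}),
\]
where $\varrho_{i'j}=\varrho_{i'j}(x_{ij})$. These matrices are regular because $\Re x_{ij}>0$.

In $J\mathcal U$ the primed factors carry $f$ and the others carry $e$. In the second order no $f$ precedes an $e$, so $Q_{\rm II}$ acts on $J\mathcal U$ as the scalar $\sum_i\bar w_i$. Consequently $J\mathcal RJ$ maps $\mathcal U$ into $\ker(\mathcal Q+\mathcal X)$. Applying (\ref{kernel}) and then $\iota$, we get
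\be\label{almost}
\mathcal A=(\iota\mathcal P)\;\big(\pi J\mathcal RJ\big|_{\mathcal U}\big).
\ee

It remains to find the block of $\mathcal R$ from $J\mathcal U$ to $J\mathcal U$. The last bracket of $\mathcal R$ acts first, and it is the only one that touches the factor $m'$. Each of its matrices $\varrho_{m'j}$ finds a letter $e$ in the factor $j$. So if the factor $m'$ ever changes from $f$ to $e$, it stays $e$, and the term does not contribute to the block.

Thus only the blocks $\mathsf a=B^{-1}$ of (\ref{blocks}) contribute, and afterwards all unprimed factors again carry $e$. The same argument applies to the other brackets in turn. The last factor in (\ref{almost}) is therefore the product of the $B_{i'j}^{-1}$ in the order (\ref{grid}), which is $\mathcal B^{-1}$. Hence $\iota\mathcal P=\mathcal A\mathcal B=G_0(\bw,\bz)$. \qed

\section{Proof of Lemma \ref{lem_dense}}\label{appB}

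We use Carlson's theorem \cite[Chapter 9]{Boas} in the following form. An entire function of exponential type less than $\pi$ that vanishes at all non-negative integers vanishes identically.

Let $\Sigma$ be the set of the points $d+h_\by$. Let $\mathcal I$ be the space of entire functions $\Theta$ on $\mathfrak h$ that vanish on $\Sigma$ and satisfy
\be\label{growth}
|\Theta(\varphi)|\le Ce^{\kappa\|\varphi\|^2}\quad\text{for some $C$ and some $\kappa<1$.}
\ee
If a Fock vector $\xi$ is orthogonal to all $e(d+h_\by)$, then the function $\langle\xi,e(\varphi)\rangle$ belongs to $\mathcal I$, with $\kappa=\frac12$. The coherent vectors span a dense subspace, so it suffices to prove $\mathcal I=0$.

By Cauchy's estimates, a directional derivative $\partial_\psi\Theta$ again satisfies a bound of the form (\ref{growth}). Hence
\[
\mathfrak a=\{\psi\in\mathfrak h:\ \partial_\psi\mathcal I\subset\mathcal I\}
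\]
is a closed linear subspace of $\mathfrak h$. By Taylor expansion, every $\Theta\in\mathcal I$ vanishes on $\Sigma+\mathfrak a$. We shall show that $\mathfrak a=\mathfrak h$.

Suppose that, for some $a\ge0$, all functions supported in $[0,a]$ belong to $\mathfrak a$. This is trivially true for $a=0$. For $\Re y>0$ let $h^a_y(k)$ equal $h(k)e^{-yk}$ for $k>a$ and zero otherwise. Choose $b>0$ with $\mu h^2\le2b$. Then
\be\label{hbound}
\|h_y^a\|^2\le\frac{b\,e^{-2a\Re y}}{\Re y}.
\ee
Fix $\Theta\in\mathcal I$ and $\varphi\in\Sigma$. For $n=0,1,2,\dots$ the point $\varphi+nh_y^a$ lies in $\Sigma+\mathfrak a$. So $\Theta(\varphi+nh^a_y)=0$.

Let $\vartheta$ be a smooth function with compact support in an interval $(a,E)$, and put $\hat\vartheta(y)=\int\vartheta(k)e^{yk}\rd k$. Two integrations by parts give $|\hat\vartheta(y)|\le Ce^{E\Re y}|y|^{-2}$ for $\Re y\ge1$. Define
\be
q(s)=\frac1{2\pi}\int_{\mathbb R}\hat\vartheta(\eta+\ri t)\,\Theta(\varphi+s\,h^a_{\eta+\ri t})\,\rd t,\qquad\eta\ge1 .
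\ee
The integrand is holomorphic in $y=\eta+\ri t$ and decays in vertical strips, so $q$ does not depend on $\eta$. The function $q$ is entire and vanishes at the non-negative integers. By Fourier inversion,
\[
q'(0)=\partial_{\vartheta h}\Theta(\varphi).
\]
From (\ref{growth}) we have $|\Theta(\varphi+\psi)|\le C_\varphi e^{\|\psi\|^2}$. Together with (\ref{hbound}) this gives
\be\label{qbound}
|q(s)|\le C\exp\Big(E\eta+\frac{b\,|s|^2e^{-2a\eta}}\eta\Big)\qquad\text{for all }\eta\ge1,
\ee
with $C$ independent of $s$ and $\eta$. We apply this estimate twice.

First take $a=0$, $E=1/b$ and $\eta=1+b|s|$. Then $|q(s)|\le C'e^{2|s|}$. Since $2<\pi$, Carlson's theorem gives $q=0$. As $\Theta$ and $\varphi$ were arbitrary, $\vartheta h\in\mathfrak a$. The functions $\vartheta h$ are dense among the functions supported in $[0,1/b]$, so all of these belong to $\mathfrak a$.

We may now take $a=1/b$, any $E>a$, and $\eta=1+b\log(1+|s|)$. Then (\ref{qbound}) gives $|q(s)|\le C'(1+|s|)^{bE}$, and again $q=0$. So $\mathfrak a$ also contains a dense set of functions supported in $[1/b,\infty)$. Hence $\mathfrak a=\mathfrak h$ and $\mathcal I=0$. \qed

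\end{document}
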